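\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{condition}{Condition}[section]
\numberwithin{equation}{section}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Orb}{\operatorname{Orb}}
\newcommand{\K}{\mathcal K}
\newcommand{\bL}{\mathbf L}
\newcommand{\bP}{\mathbf P}
\newcommand{\bR}{\mathbf R}
\newcommand{\bT}{\mathbf T}
\newcommand{\bE}{\mathbf E}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\wto}{\rightharpoonup}

\title{A short proof of Fredholm solvability and index stability for nonlocal
elliptic problems with nonlinear argument transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gurevich proved that a nonlocal elliptic problem of order $2m$ whose argument
transformations are nonlinear near the conjugation points is Fredholm in
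weighted spaces, provided that the linearized model problems are invertible,
and that linearization preserves the index. We give a short proof of this
theorem in full generality. After a dilation, the problem near a conjugation
point is a small perturbation of its linear model multiplied by a triangular
matrix with identity diagonal, and is therefore invertible. The local inverses
combine into a regularizer whose error has compact cube. No earlier result on
nonlocal problems is used.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{\protect\numberline{}Introduction}

Elliptic problems with a shift in the boundary condition go back to
Carleman~\cite{Car}, whose shift preserves the boundary, and to Bitsadze and
Samarskii~\cite{BS}, whose shift carries part of the boundary into the domain.
A typical problem of the second kind is
$$
 \Delta u=f\quad\text{in }G,\qquad
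 u(x)-b_iu(\omega_i(x))=h_i(x)\quad\text{on }\Upsilon_i\quad(i=1,2),
$$
where $\partial G=\bar\Upsilon_1\cup\bar\Upsilon_2$ and
$\omega_i(\Upsilon_i)\subset G$. The main difficulty arises when
$\omega_i(\bar\Upsilon_i)$ reaches the set
$\K_1=\bar\Upsilon_1\cap\bar\Upsilon_2$ of conjugation points.
Skubachevskii~\cite{Sk86,Sk90,Sk91} developed a Fredholm theory of such problems
in Kondrat'ev's weighted spaces~\cite{Kon}, for transformations that are linear
in suitable coordinates near $\K_1$.

Gurevich~\cite{Gur} removed the linearity assumption and proved that only the
linear parts of the transformations at $\K_1$ affect the index. He also showed
that the nonlinear correction is in general neither small nor compact, however
closely one localizes. His proof therefore starts afresh. It analyzes the
transformations in polar coordinates, estimates their commutators with
derivatives, and then proves an a priori estimate and builds a regularizer near
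$\K_1$. For the passage to the whole domain it refers to~\cite{Sk86,Sk91}. We
know of no other proof. The later paper~\cite{GS} treats linear transformations
and comments on the nonlinear case in Remark~5.1. The $C^*$-algebraic approach
of~\cite{BNSS} requires images of the boundary to be disjoint or equal, which
excludes the present situation.

In this paper, we prove the Fredholm and index theorems of~\cite{Gur}
(Theorems~5.1, 5.2, 6.1, and~6.2 there) by a perturbation argument. Let
$\mathcal L$ be the linear model operator at a conjugation point, and let
$\mathcal A_t$ be the actual operator, magnified $1/t$ times and cut off. We show
that, with respect to the splitting into equation and boundary conditions,
$$
 \mathcal A_t\mathcal L^{-1}=
 \begin{pmatrix}I&0\\ \mathcal C_t&I\end{pmatrix}+O(t),\qquad
 \|\mathcal C_t\|=O(1).
$$
The part of the correction that is not small lies in $\mathcal C_t$, where it
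cannot affect invertibility. The formula is proved by differentiating in $t$.
This costs one derivative, but only in an angle strictly inside the domain,
where solutions of the homogeneous equation are smooth. This one step handles
the nonlinearity, the variable coefficients, and the lower-order terms, and it
replaces the local analysis in~\cite[\S\S~3--5]{Gur}. The passage to the whole
domain is also proved in full. From elliptic theory we need only interior
estimates and the local parametrix of a classical boundary-value problem.

Several ideas come from earlier work. That the nonlinear correction is small up
to the right-hand side of the equation is the essence of~\cite[\S~4]{Gur}.
Restriction to solutions of the homogeneous equation is used in~\cite{SkInd}
and~\cite[\S~6]{Gur} to compare indices; in the latter, both operators must
already be known to be Fredholm. A cut-off perturbation of the model operator
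appears in~\cite[\S~2]{GS} for linear transformations, where it is small in norm.
Our global argument is a condensed form of the cut-off method
of~\cite{Sk91,GS}, phrased through local inverses in the spirit of
Simonenko~\cite{Sim}. The final homotopy is that of~\cite{Gur}. What we add is
the exact local invertibility in the nonlinear case, its proof by dilation, and
the resulting short route to the theorems.

The problem and its model operators are described in~\S~\ref{s1}. Local
invertibility is proved in~\S~\ref{s2}. It yields an a priori estimate
in~\S~\ref{s3} and a right regularizer, hence the Fredholm property,
in~\S~\ref{s4}. The index is treated in~\S~\ref{s5}.

\section{Statement of the problem}\label{s1}

{\bf 1.} Let $G\subset\mathbb R^n$, $n\ge2$, be a bounded domain whose boundary
is the union of the closures of finitely many disjoint, relatively open, smooth
hypersurfaces $\Upsilon_i$. Put $\K_1=\partial G\setminus\bigcup_i\Upsilon_i$. We
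study the problem
\begin{equation}\label{problem}
 \bP u=f\ \text{ in }G,\qquad
 \sum_{s=0}^{S_i}\bT_{i\mu s}u=h_{i\mu}\ \text{ on }\Upsilon_i
 \quad(\mu=1,\dots,m),
\end{equation}
where $\bT_{i\mu s}u=((B_{i\mu s}u)\circ\omega_{is})|_{\Upsilon_i}$. The
differential operators $\bP$ and $B_{i\mu s}$ have smooth complex coefficients and
orders $2m$ and at most $m_{i\mu}$. The map $\omega_{i0}$ is the identity. For
$s\ge1$, the map $\omega_{is}$ is a smooth diffeomorphism defined near
$\bar\Upsilon_i$, and $\omega_{is}(\Upsilon_i)\subset G$. In particular,
\begin{equation}\label{back}
 x\in\bar\Upsilon_i,\quad \omega_{is}(x)\in\K_1\quad\Longrightarrow\quad
 x\in\K_1 .
\end{equation}
The pairs $x,\ \omega_{is}(x)$ in~\eqref{back} generate an equivalence relation on
$\K_1$. The class of $g$ is its \emph{orbit} $\Orb(g)$.

\begin{condition}\label{c1}
The operator $\bP$ is properly elliptic on $\bar G$, and
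$\{B_{i\mu0}\}_{\mu=1}^m$ satisfies the covering (Lopatinskii) condition on
$\bar\Upsilon_i$.
\end{condition}

\begin{condition}\label{c2}
Every orbit is a finite set $\{g^1,\dots,g^N\}$. There are smooth coordinates
$x=(y,z)\in\mathbb R^2\times\mathbb R^{n-2}$ centered at each $g^j$ with the
following properties.

{\rm(a)} Near $g^j$, the domain $G$ is a dihedral angle
$\Omega_j=\{b_j'<\varphi<b_j''\}$, where $\varphi$ is the polar angle of $y$ and
$0<b_j'<b_j''<2\pi$. The set $\K_1$ is its edge $\{y=0\}$, and each of its sides
is part of some $\Upsilon_i$.

{\rm(b)} If $s\ge1$, $g^j\in\bar\Upsilon_i$, and $\omega_{is}(g^j)=g^k$, then
near $g^j$
\begin{equation}\label{form}
 \omega_{is}(y,z)=(\omega'(y,z),z),\qquad \omega'(0,z)=0,\qquad
 \omega'(y,z)=\mathcal Gy+o(|x|).
\end{equation}
Here $\mathcal G$ is a rotation composed with a dilation, and
$(y,z)\mapsto(\mathcal Gy,z)$ takes the side corresponding to $\Upsilon_i$ to a
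half-plane strictly inside $\Omega_k$.
\end{condition}

{\bf 2.} Fix an integer $l\ge0$ such that $d=l+2m$ exceeds every $m_{i\mu}$. The
weighted spaces depend on a number $b\in\mathbb R$ and a set $M$. We treat two
cases together:
\begin{itemize}
\item[(A)] $n\ge2$, $M=\K_1$, and $b>d-1$;
\item[(B)] $n=2$, $b$ is arbitrary, and $M\subset\bar G$ is a finite set
containing $\K_1$ such that $x\in M\Leftrightarrow\omega_{is}(x)\in M$ for all
$i$, $s$, and $x\in\bar\Upsilon_i$.
\end{itemize}
Case (A) is that of Theorems~5.1 and~6.1 in~\cite{Gur}. Theorems~5.2 and~6.2
there correspond to case (B) with
$$
 M=\K'\cup\bigcup_{i,s}\omega_{is}(\K'\cap\Upsilon_i),\qquad
 \K'=\K_1\cup\bigcup_{i,s}\omega_{is}(\bar\Upsilon_i\setminus\Upsilon_i).
$$
For this set, the implication $\Rightarrow$ in (B) holds by construction, and
$\Leftarrow$ is Condition~5.1 of~\cite{Gur}.

Let $\rho(x)=\operatorname{dist}(x,M)$. The Hilbert space $H_b^p(G)$ consists of
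the functions with finite norm
$$
 \|u\|_{H_b^p(G)}=\Big(\sum_{|\alpha|\le p}\int_G
 \rho^{2(b-p+|\alpha|)}|D^\alpha u|^2\,dx\Big)^{1/2};
$$
equivalently, it is the completion of $C_0^\infty(\bar G\setminus M)$. In angles,
the same definition is used with $\rho=|y|$. Traces of functions in $H_b^p$ form
the space $H_b^{p-1/2}$, with the quotient norm. Set
$$
 X=H_b^d(G),\qquad Y=H_b^l(G),\qquad
 Z=\prod_{i,\mu}H_b^{d-m_{i\mu}-1/2}(\Upsilon_i).
$$
We denote by $\bL:X\to Y\times Z$ the operator of problem~\eqref{problem}, and by
$\bL^0$ the local operator obtained by keeping only the terms with $s=0$.

To see that $\bL$ is bounded, it suffices to check that
\begin{equation}\label{pull}
 w\mapsto(w\circ\omega_{is})|_{\Upsilon_i}\quad\text{is bounded from }
 H_b^p(G)\text{ to }H_b^{p-1/2}(\Upsilon_i)\quad(1\le p\le d).
\end{equation}
This is a local question near each $x\in\bar\Upsilon_i$. If
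$\omega_{is}(x)\in\partial G$, first extend $w$ across the boundary by a
higher-order reflection (in $\varphi$ at points of $M$). If $x$ and
$\omega_{is}(x)$ are both in $M$ or both outside $M$, then
$\rho\circ\omega_{is}\asymp\rho$ near $x$, and the chain rule applies. Otherwise
we are in case (A), with $x\in M$ and $\omega_{is}(x)\notin M$. Then we use the
embedding $W_2^p(G)\subset H_b^p(G)$ for $b>p-1$. It reduces to
$\|\rho^{-\sigma}w\|_{L_2}\le C\|w\|_{W_2^1}$ for $\sigma<1$, which follows from
the H\"older and Sobolev inequalities on the sections $z=\mathrm{const}$.

\medskip

{\bf 3.} We now define a model operator for each $g\in M$. Let $g\in\K_1$. Near
each $g^j\in\Orb(g)$, keep the equation and those terms $\bT_{i\mu s}$ for which
$g^j\in\bar\Upsilon_i$ and $\omega_{is}(g^j)\in\Orb(g)$. Write $U_j$ for $u$ in
the coordinates at $g^j$. We call the result the \emph{localized operator}. Each
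of its components has an order $q$, equal to $2m$ or $m_{i\mu}$, and is a finite
sum of terms
\begin{equation}\label{term}
 a(x)(D^\alpha U_k)(\omega(x)),\qquad|\alpha|\le q,
\end{equation}
considered near the origin in $\Omega_j$ or on one of its sides $\Gamma$. The
coefficient $a$ is smooth. Either $k=j$ and $\omega$ is the identity (a local
term), or $\omega$ has the form~\eqref{form} (a nonlocal term).

Drop the terms with $|\alpha|<q$, and replace $a$ by $a(0)$ and $\omega$ by its
linear part at the origin. This gives the \emph{model operator}
$\mathcal L_g:\mathcal X\to\mathcal Y\times\mathcal Z$, denoted by
$\mathcal L_g^{\mathcal G}$ in~\cite{Gur}. Here
$$
 \mathcal X=\prod_jH_b^d(\Omega_j),\qquad
 \mathcal Y=\prod_jH_b^l(\Omega_j),\qquad
 \mathcal Z=\prod_{\Gamma,\mu}H_b^{d-m_{i\mu}-1/2}(\Gamma),
$$
where $\Gamma$ runs over the sides of all the $\Omega_j$ and $i=i(\Gamma)$. The
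$\mathcal Y$-component of $\mathcal L_gU$ is
$\mathcal PU=\{\mathcal P_jU_j\}$, with homogeneous elliptic operators
$\mathcal P_j$ having constant coefficients.

For $g\in M\setminus\K_1$, which occurs only in case (B), put $\Orb(g)=\{g\}$ and
apply the same construction to $\bL^0$. If $g\in G$, then $\Omega_1=\mathbb R^2$
and $\mathcal Z=\{0\}$. If $g\in\Upsilon_i$, we straighten the boundary, and
$\Omega_1$ is a half-plane. A weighted trace on its boundary is the same as a
pair of traces on its two sides, because smooth functions of $\varphi$ are
multipliers in $H_b^p$.

\begin{condition}\label{c3}
For every $g\in M$, the operator $\mathcal L_g$ is an isomorphism.
\end{condition}

Conditions~\ref{c1}--\ref{c3} are among the hypotheses of the theorems
of~\cite{Gur}, and we assume them from now on.

\medskip

{\bf 4.} We write $A\sim B$ if $A-B$ is compact, that is, if it takes weakly null
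sequences to norm null ones. A smooth function also denotes the operator of
multiplication by it. We use the following two classical facts; see~\cite{Hor},
and Chapter~X there for the second.\footnote{Boundary operators of transversal
order at least $2m$ are reduced to ones of lower transversal order by subtracting
differential operators applied to the equation.}
\begin{itemize}
\item[(E1)] Let $w$ be annihilated by a homogeneous elliptic operator with
constant coefficients in a ball $2B$ of radius $2r$. On the concentric ball $B$
of radius $r$, we have
$r^{|\gamma|}\|D^\gamma w\|_{L_2(B)}\le C_\gamma\|w\|_{L_2(2B)}$ for all $\gamma$.
\item[(E2)] An elliptic boundary-value problem has a local parametrix in Sobolev
spaces at interior points and at smooth boundary points. Thus, for
$g\in\bar G\setminus M$, there are a neighborhood $V$ of $g$ and a bounded
operator $\bR:Y\times Z\to X$ such that $\bR\bL^0\eta\sim\eta$ and
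$\eta\bL^0\bR\sim\eta$ for all $\eta\in C_0^\infty(V)$.
\end{itemize}

\section{Invertibility near the set $\K_1$}\label{s2}

{\bf 1.} Fix $g\in M$. In the localized operator, replace $x$ by $tx$ in every
chart and multiply each component of order $q$ by $t^q$. The term~\eqref{term}
becomes
$$
 t^{q-|\alpha|}a(tx)(D^\alpha U_k)(\omega_t(x)),\qquad
 \omega_t(x)=t^{-1}\omega(tx).
$$
Call the resulting operator $\mathcal L^{(t)}$. For a nonlocal term,
\eqref{form} gives $\omega'(x)=A(x)y$ with a smooth matrix $A$ such that
$A(0)=\mathcal G$. Hence
\begin{equation}\label{omegat}
 \omega_t(x)=(A(tx)y,\ z).
\end{equation}
For small $t_0$, all coefficients and transformations are therefore smooth in
$(t,x)$ for $0\le t\le t_0$, $|x|\le2$, and $\mathcal L^{(0)}=\mathcal L_g$. Fix
$\psi\in C_0^\infty(\{|x|<2\})$ equal to $1$ for $|x|\le1$, and put
$$
 \mathcal D_t=\psi(\mathcal L^{(t)}-\mathcal L_g),\qquad
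 \mathcal A_t=\mathcal L_g+\mathcal D_t .
$$

\begin{lemma}\label{key}
For all sufficiently small $t>0$, the operator
$\mathcal A_t:\mathcal X\to\mathcal Y\times\mathcal Z$ is an isomorphism.
\end{lemma}

\begin{proof}
1) Put $a_t(x)=\psi(x)t^{q-|\alpha|}a(tx)$. The function $a_t-a_0$ is supported
in $|x|<2$ and is $O(t)$ together with all its $x$-derivatives. So the local
terms contribute $O(t)$ to the norm of $\mathcal D_t$. In particular, the
$\mathcal Y$-component of $\mathcal D_t$ has norm $O(t)$. We claim that
\begin{equation}\label{claim}
 \|\mathcal D_tU\|\le C\|U\|\quad\text{for all }U,\qquad
 \|\mathcal D_tU\|\le Ct\|U\|\quad\text{if }\mathcal PU=0 .
\end{equation}
Here and below, $C$ does not depend on $t$ or $U$.

2) Consider a nonlocal term on a side $\Gamma$ of $\Omega_j$, and put $p=d-q$.
Use Condition~\ref{c2}(b) and~\eqref{omegat}, and decrease $t_0$ if necessary.
We find a thin dihedral angle $S\subset\Omega_j$ having $\Gamma$ as a side, and a
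dihedral angle $\Omega'$ whose sides lie strictly inside $\Omega_k$, such that
$\omega_t$ maps $S\cap\{|x|<2\}$ into $\Omega'\subset\Omega_k$ for $t\le t_0$. On
the ball $|x|<2$, the maps $\omega_t$ are $C^1$-close to the invertible linear map
$\omega_0$. They are thus diffeomorphisms with Jacobians bounded away from zero.
Their derivatives are bounded and $|A(tx)y|\asymp|y|$, uniformly in $t$. The chain
rule and a change of variables give
\begin{equation}\label{chain}
 \|c\cdot(D^\gamma w)\circ\omega_t\|_{H_\beta^p(S)}
 \le C\|c\|_{C^p}\|w\|_{H_\beta^{p+q'}(\Omega')}\qquad(|\gamma|\le q')
\end{equation}
for any fixed $\beta$ and $q'$ and all $c\in C_0^\infty(\{|x|<2\})$.

The term contributes to $\mathcal D_tU$ the trace on $\Gamma$ of
$\Phi_t-\Phi_0$, where
$$
 \Phi_t=a_t\cdot(D^\alpha U_k)\circ\omega_t .
$$
The norm of this trace is at most $C\|\Phi_t-\Phi_0\|_{H_b^p(S)}$, as one sees by
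cutting off in $\varphi$. So~\eqref{chain} with $\beta=b$, $q'=q$ proves the first
inequality in~\eqref{claim}.

3) Let $\mathcal PU=0$. Cover $\Omega'$ by balls $B$ whose radii are comparable to
$|y|$ on $2B$ and whose doubles lie in $\Omega_k$ and have bounded overlap.
Multiply (E1) by $r^{b-d}$, square, and sum over the balls. We obtain
\begin{equation}\label{gain}
 \|U_k\|_{H_{b+1}^{d+1}(\Omega')}\le C\|U_k\|_{H_{b-d}^0(\Omega_k)}\le C\|U\| .
\end{equation}
As $U_k$ is smooth in $\Omega_k$, we may differentiate:
$$
 \partial_t\Phi_t=(\partial_ta_t)\cdot(D^\alpha U_k)\circ\omega_t
 +a_t\,\big(\partial_t[A(tx)]\,y\big)\cdot(\nabla_yD^\alpha U_k)\circ\omega_t .
$$
The first summand is estimated as in step~2. The second has one more derivative,
but also a factor $y_1$ or $y_2$, and multiplication by these is bounded from
$H_{b+1}^p(S)$ to $H_b^p(S)$. Hence~\eqref{chain} with $\beta=b+1$, $q'=q+1$,
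together with~\eqref{gain}, gives $\|\partial_t\Phi_t\|_{H_b^p(S)}\le C\|U\|$.
Integration in $t$ proves the second inequality in~\eqref{claim}.

4) Write $\mathcal D_t\mathcal L_g^{-1}$ as a $2\times2$ matrix acting on
$\mathcal Y\times\mathcal Z$. Its first row is $O(t)$ by step~1. Its second
column is $O(t)$ by~\eqref{claim}, since $U=\mathcal L_g^{-1}(0,h)$ satisfies
$\mathcal PU=0$. The remaining entry $\mathcal C_t$ is uniformly bounded. Thus
$$
 \mathcal A_t\mathcal L_g^{-1}=
 \begin{pmatrix}I&0\\ \mathcal C_t&I\end{pmatrix}+O(t),\qquad
 \begin{pmatrix}I&0\\ -\mathcal C_t&I\end{pmatrix}
 \mathcal A_t\mathcal L_g^{-1}=I+O(t),
$$
and the Neumann series completes the proof.
\end{proof}

{\bf 2.} We transfer this inverse to the domain $G$. Put $\Lambda_g=\bL$ for
$g\in\K_1$. For $g\in\bar G\setminus\K_1$, put $\Lambda_g=\bL^0$ and
$\Orb(g)=\{g\}$.

\begin{lemma}\label{local}
For every $g\in\bar G$, there are a neighborhood $V_g$ of $\Orb(g)$ and a bounded
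operator $\bR_g:Y\times Z\to X$ such that
\begin{equation}\label{locinv}
 \bR_g\Lambda_g\eta\sim\eta,\qquad \eta\Lambda_g\bR_g\sim\eta\qquad
 \text{for all }\eta\in C_0^\infty(V_g).
\end{equation}
\end{lemma}

\begin{proof}
For $g\notin M$, this is (E2). Let $g\in M$. Fix a small $t$ as in
Lemma~\ref{key}, and write $\mathcal A=\mathcal A_t$. Let $\mathcal V_r$ be the
union of the balls $|x|<r$ about the points of $\Orb(g)$ in the dilated
coordinates. We identify functions and data supported in $\mathcal V_1$ with
their coordinate expressions, including the constant factors $t^q$. The
corresponding norms are equivalent. Choose $\kappa\ge1$ such that
$|\omega_t(x)|$ and $|\omega_0(x)|$ lie between $|x|/\kappa$ and $\kappa|x|$ for
$|x|\le2$ and all terms~\eqref{term}.

If $g\in\K_1$, then by~\eqref{back} every point of $\bar\Upsilon_i$ that
$\omega_{is}$ maps into $\Orb(g)$ itself belongs to $\Orb(g)$. Since
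$\bar\Upsilon_i$ is compact, the following holds for small $r<1/\kappa$.
\begin{itemize}
\item[$(*)$] If $x\in\bar\Upsilon_i$ and $\omega_{is}(x)\in\mathcal V_r$, then
$x$ lies in the unit ball about a point $g^j\in\bar\Upsilon_i$ with
$\omega_{is}(g^j)\in\Orb(g)$.
\end{itemize}
So the terms omitted from the localized operator vanish on functions supported in
$\mathcal V_r$. If $g\notin\K_1$, no term of $\Lambda_g$ was omitted, and we take
any $r<1/\kappa$. In both cases,
$$
 \Lambda_gu=\mathcal Au\qquad\text{if }\supp u\subset\mathcal V_r .
$$
Take $\xi\in C_0^\infty(\mathcal V_r)$ equal to $1$ on $\mathcal V_{r/2}$, and set
\begin{equation}\label{Rg}
 \bR_g=\xi\mathcal A^{-1}\xi,\qquad V_g=\mathcal V_{r/(2\kappa)} .
\end{equation}
For $\eta\in C_0^\infty(V_g)$, we have $\xi\eta=\eta$,
$\xi\mathcal A\eta=\mathcal A\eta$, and $\eta\mathcal A\xi=\eta\mathcal A$. Hence
both relations~\eqref{locinv} hold as equalities.
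\end{proof}

\section{A priori estimate}\label{s3}

{\bf 1.} The embedding $H_b^d(G)\subset H_b^{d-1}(G)$ is compact. Indeed,
Rellich's theorem applies away from $M$, while the second norm taken over
$\{\rho<\delta\}$ is at most $\delta$ times the first. Commuting a differential
operator with $\xi\in C_0^\infty(\mathbb R^n)$ lowers its order. In view
of~\eqref{pull}, it follows that
\begin{equation}\label{comm}
 \bP\xi\sim\xi\bP,\qquad
 \bT_{i\mu s}\xi\sim(\xi\circ\omega_{is})\bT_{i\mu s},\qquad
 \bL^0\xi\sim\xi\bL^0 .
\end{equation}

We say that a sequence $u_\nu$ of functions or data \emph{tends to zero at a
point} if $\xi u_\nu\to0$ in norm for some $\xi\in C_0^\infty(\mathbb R^n)$ equal
to $1$ near that point. If $\theta$ is smooth and this holds at every point of
$\bar G\cap\supp\theta$, then $\theta u_\nu\to0$, by a partition of unity.

\begin{lemma}\label{prop}
Let $u_\nu\wto0$ in $X$.

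{\rm(a)} If $x\in\bar\Upsilon_i$ and $u_\nu\to0$ at $\omega_{is}(x)$, then
$\bT_{i\mu s}u_\nu\to0$ at $x$.

{\rm(b)} If $g\in\bar G\setminus\K_1$ and $\bL^0u_\nu\to0$ at $g$, then
$u_\nu\to0$ at $g$.

{\rm(c)} If $\bP u_\nu\to0$, then $u_\nu\to0$ at every point of $G$, and
$(\bL-\bL^0)u_\nu\to0$ at every point of $\bar G\setminus\K_1$.
\end{lemma}

\begin{proof}
Assertion (a) follows from~\eqref{comm}. For (b), take $\eta$ with small support,
equal to $1$ near $g$. By~\eqref{locinv} and~\eqref{comm},
$\eta u_\nu=\bR_g\eta\bL^0u_\nu+o(1)\to0$. The first part of (c) follows from (b).
The second then follows from (a), since $\omega_{is}(\Upsilon_i)\subset G$ for
$s\ge1$.
\end{proof}

Near $\K_1$, we need cut-off functions adapted to the transformations. Put
$$
 \Sigma=\bigcup_{i}\bigcup_{s\ge1}\omega_{is}(\bar\Upsilon_i)\setminus\K_1 .
$$

\begin{lemma}\label{cut}
For $g\in\K_1$, there is a function $\eta_g\in C_0^\infty(V_g)$, equal to $1$ near
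$g$, with the following property. If $u_\nu\wto0$ in $X$ and $u_\nu\to0$ at every
point of $\Sigma$, then $\bL\eta_gu_\nu-\eta_g\bL u_\nu\to0$.
\end{lemma}

\begin{proof}
Define $\eta=\eta_g$ by the same formula $\eta'(y)\eta''(z)$ in all the charts of
the orbit. Both factors have small support and equal $1$ near the origin; for
$n=2$, the second is absent. By~\eqref{comm}, we must show that
$(\eta\circ\omega_{is}-\eta)\bT_{i\mu s}u_\nu\to0$ at each $x\in\bar\Upsilon_i$,
for $s\ge1$. If $\omega_{is}(x)\notin\K_1$, this follows from
Lemma~\ref{prop}(a).

The remaining points form a compact set $F\subset\K_1$, on which
$x\in\Orb(g)\Leftrightarrow\omega_{is}(x)\in\Orb(g)$. Let $x\in F$. If neither $x$
nor $\omega_{is}(x)$ is in $\supp\eta$, then $\eta$ and $\eta\circ\omega_{is}$
vanish near $x$. Otherwise, by compactness and the smallness of $\supp\eta$, the
point $x$ is close to some $g^j\in F$, so that~\eqref{form} applies. Since $x$
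lies on the edge, both functions equal $\eta''(z)$ near $x$. In either case, their
difference vanishes near $x$.
\end{proof}

{\bf 2.} We can now pass from the interior to the smooth part of the boundary,
and from there to $\K_1$.

\begin{theorem}\label{apriori}
For all $u\in X$,
$$
 \|u\|_X\le C\big(\|\bL u\|_{Y\times Z}+\|u\|_{H_{b+1-d}^0(G)}\big).
$$
In particular, $\ker\bL$ is finite-dimensional.
\end{theorem}

\begin{proof}
If the estimate fails, there are $u_\nu$ with $\|u_\nu\|_X=1$, $u_\nu\wto0$, and
$\bL u_\nu\to0$. By Lemma~\ref{prop}(c), $\bL^0u_\nu\to0$ at every point of
$\bar G\setminus\K_1$. By Lemma~\ref{prop}(b), so does $u_\nu$. For $g\in\K_1$,
Lemmas~\ref{local} and~\ref{cut} now give
$$
 \eta_gu_\nu=\bR_g\bL\eta_gu_\nu+o(1)=\bR_g\eta_g\bL u_\nu+o(1)\to0 .
$$
Thus $u_\nu\to0$ at every point of $\bar G$, hence in norm, a contradiction. The
last assertion follows because the embedding of $X$ into $H_{b+1-d}^0(G)$ factors
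through $H_b^{d-1}(G)$ and is therefore compact.
\end{proof}

\section{Right regularizer and Fredholm solvability}\label{s4}

{\bf 1.} For $g\in\K_1$, let $\eta_g$ be as in Lemma~\ref{cut}. For
$g\in\bar G\setminus\K_1$, take any $\eta_g\in C_0^\infty(V_g\setminus\K_1)$ equal
to $1$ near $g$. Put $\bQ_g=\eta_g\bR_g$.

\begin{lemma}\label{right}
If $(f_\nu,h_\nu)\wto0$ in $Y\times Z$, then, for every $g\in\bar G$,
\begin{align}
 \bP\bQ_g(f_\nu,h_\nu)&=\eta_gf_\nu+o(1),\label{r1}\\
 \Lambda_g\bQ_g(0,h_\nu)&=(0,\eta_gh_\nu)+o(1).\label{r2}
\end{align}
\end{lemma}

\begin{proof}
Relations~\eqref{comm} and~\eqref{locinv} give~\eqref{r1}, and also~\eqref{r2} for
$g\notin\K_1$. Let $g\in\K_1$ and $v_\nu=\bR_g(0,h_\nu)$. By~\eqref{Rg},
$v_\nu=\xi U_\nu$, where $U_\nu=\mathcal A^{-1}(0,\xi h_\nu)\wto0$ and
$\bP U_\nu=0$ in $G\cap\mathcal V_1$. Hence $\bP v_\nu=[\bP,\xi]U_\nu\to0$, and
$v_\nu\to0$ at every point of $G$ by Lemma~\ref{prop}(c). Moreover,
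$\supp\xi\subset\mathcal V_r$. By $(*)$, we have
$\Sigma\cap\mathcal V_r\subset G$, because the maps~\eqref{form} take the edge to
the edge. So $v_\nu\to0$ at every point of $\Sigma$. Lemma~\ref{cut}
and~\eqref{locinv} yield
$$
 \bL\eta_gv_\nu=\eta_g\bL v_\nu+o(1)=(0,\eta_gh_\nu)+o(1).\qedhere
$$
\end{proof}

{\bf 2.} Choose a finite set $J\subset\bar G$ and smooth functions $\theta_g$,
$g\in J$, such that $\sum\theta_g=1$ on $\bar G$ and $\eta_g\theta_g=\theta_g$.
Set
$$
 \bQ=\sum_{g\in J}\bQ_g\theta_g,\qquad \bE=I-\bL\bQ .
$$

\begin{theorem}\label{fredholm}
Let Conditions~\ref{c1}--\ref{c3} hold. In both cases {\rm(A)} and {\rm(B)}, the
operator $\bL:X\to Y\times Z$ is Fredholm, and $\bQ(I+\bE+\bE^2)$ is a right
regularizer for it.
\end{theorem}

\begin{proof}
We show that $\bE^3$ is compact. Let $F_\nu\wto0$ in $Y\times Z$.

1) By~\eqref{r1}, $\bE F_\nu=(0,h_\nu)+o(1)$ for some $h_\nu\wto0$.

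2) For any weakly null sequence $h_\nu$ in $Z$, relation~\eqref{r2} gives
\begin{equation}\label{error}
 \bE(0,h_\nu)=-(\bL-\bL^0)w_\nu+o(1),\qquad
 w_\nu=\sum_{g\in J\setminus\K_1}\bQ_g(0,\theta_gh_\nu).
\end{equation}
By~\eqref{r1}, $\bP w_\nu\to0$. Lemma~\ref{prop}(c) therefore shows that
$\bE^2F_\nu=(0,h_\nu')+o(1)$, where $h_\nu'\wto0$ and $h_\nu'\to0$ at every point
of $\bar G\setminus\K_1$.

3) For $g\in J\setminus\K_1$, the support of $\theta_g$ does not meet $\K_1$, so
$\theta_gh_\nu'\to0$. Applying~\eqref{error} to $h_\nu'$, we get
$\bE^3F_\nu\to0$.

Thus $\bL\bQ(I+\bE+\bE^2)=I-\bE^3\sim I$. The range of $\bL$ contains that of
$I-\bE^3$, so it is closed and has finite codimension. The kernel is
finite-dimensional by Theorem~\ref{apriori}.
\end{proof}

\section{Stability of the index}\label{s5}

Let $\hat\bL:X\to Y\times Z$ be the operator of a second problem of the
form~\eqref{problem}. It has the same $\bP$ and $B_{i\mu0}$, but its own nonlocal
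terms, with operators $\hat B_{i\mu s}$ and transformations $\hat\omega_{is}$,
$1\le s\le\hat S_i$. Both problems fall under the same case, (A) or (B), with the
same $M$ and $b$.

\begin{theorem}\label{index}
Let $\bL$ satisfy Conditions~\ref{c1}--\ref{c3}. Suppose that $\hat\bL$ satisfies
Condition~\ref{c2} with the same orbits and coordinates, and has the same model
operator $\mathcal L_g$ at every $g\in\K_1$. Then $\bL$ and $\hat\bL$ are Fredholm
and $\ind\bL=\ind\hat\bL$.
\end{theorem}

\begin{proof}
For $0\le\tau\le1$, the operator $\bL_\tau=(1-\tau)\bL+\tau\hat\bL$ corresponds to
a problem of the form~\eqref{problem} with local part $\bL^0$ and with both
families of transformations. Conditions~\ref{c1} and~\ref{c2}, and the requirement
on $M$ in case (B), hold for the combined family. The model operator of $\bL_\tau$
at $g\in M$ is $(1-\tau)\mathcal L_g+\tau\mathcal L_g=\mathcal L_g$. By
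Theorem~\ref{fredholm}, every $\bL_\tau$ is Fredholm. The index is constant along
a norm continuous path of Fredholm operators.
\end{proof}

In particular, the theorem applies when the $\hat\omega_{is}$ are the
linearizations of the $\omega_{is}$ near $\K_1$ in the sense
of~\cite[\S~6]{Gur}, whatever the nonlocal terms of $\hat\bL$ are elsewhere. Thus
Theorem~\ref{fredholm} contains Theorems~5.1 and~5.2 of~\cite{Gur}, and
Theorem~\ref{index} contains Theorems~6.1 and~6.2.

\end{document}
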